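\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{Pr}}
\newcommand{\Gnp}{\mathbb{G}_{n,p}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\rnd}[1]{\lfloor #1\rceil}
\newcommand{\property}[2]{\par\medskip\noindent\textbf{Property #1.}\enspace #2\par\medskip}

\title{How unproportional must a graph or hypergraph\\ of any density be?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u_k(n,p)$ be the least error with which an $r$-uniform hypergraph on $n$ vertices can match all the expected induced $k$-vertex subgraph counts of the binomial random hypergraph of density $p$. Its order of magnitude was found for $k\ge 2r$ and restricted $p$ by Naves, Pikhurko and Scott ($r=2$) and by Yu ($r\ge3$). We determine it for all fixed $k\ge r\ge2$, all large $n$ and all $0<p<1$. For $k\ge2r$ the previously known formula remains true down to $p(1-p)=\Omega(1/n)$, and below this threshold new terms appear. For $k<2r$ the only obstruction is that subgraph counts are integers. In particular, proportional hypergraphs exist in every uniformity.
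\end{abstract}

\section{Introduction}

No graph imitates the averages of a random graph perfectly. For the numbers of edges in vertex subsets this is a classical theorem of Erd\H os and Spencer~\cite{ES}. Naves, Pikhurko and Scott~\cite{NPS} studied the same phenomenon for counts of small subgraphs, and asked for extensions of their result to a wider range of densities and to hypergraphs. We solve the subgraph count problem for every density and every uniformity.

Fix integers $k\ge r\ge2$. An \emph{$r$-graph} is an $r$-uniform hypergraph. Let $\Gnp$ be the random $r$-graph on $[n]=\{1,\dots,n\}$ whose edges appear independently with probability $p$. Write $N(H,G)$ for the number of induced copies of $H$ in $G$. For an $r$-graph $G$ of order $n$, put
\[
u_k(G,p):=\max_{v(H)=k}\big|N(H,G)-\E[N(H,\Gnp)]\big|,
\qquad u_k(n,p):=\min_{v(G)=n}u_k(G,p).
\]
Let $\|x\|$ be the distance from $x$ to the nearest integer, and let $D(n,p):=\|p\binom nr\|$.

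Graphs with $u_3(G,p)=0$ are called \emph{proportional}. They arise as exceptions to the central limit theorem for induced subgraph counts. Infinite families were found by Janson and Kratochv\'il~\cite{JK} for $p=1/2$, and by Janson and Spencer~\cite{JS} and K\"arrman~\cite{Ka} for each fixed rational $p$. For $p$ bounded away from $0$ and $1$, the local limit theorem of Sah, Sawhney and Zhu~\cite{SSZ} yields graphs with much more general prescribed counts. See also Schein~\cite{Sc} for three-vertex counts in dense graphs.

For larger $k$ an error is unavoidable. The main theorem of~\cite{NPS} is that
\begin{equation}\label{eq:old}
u_k(n,p)=\Theta\big(\max\{D(n,p),\,p(1-p)\}\,n^{k-r}\big)
\end{equation}
when $r=2$, $k\ge4$ and $p(1-p)n^{1/2}\to\infty$. Recently Yu~\cite{Yu} proved~\eqref{eq:old} for $r\ge3$, $k\ge2r$ and $p(1-p)=\Omega(n^{-1/A_r})$, where $A_r=\big(\binom{2r-2}r-1\big)/\lfloor r/2\rfloor$. In this range of $p$, Yu's result also covers $r<k<2r$ provided that $D(n,p)\ge p(1-p)$.

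The general answer involves the integrality of counts other than the number of edges. Let $\cF_j$ be the set of isomorphism types of $r$-graphs with at least one edge, no isolated vertices and at most $j$ vertices. Let $X(F,G)$ count the copies of $F$ in $G$, not necessarily induced, and define
\[
\mu(F):=\E[X(F,\Gnp)]=\frac{(n)_{v(F)}}{|\Aut(F)|}\,p^{e(F)},
\qquad
D_j(n,p):=\max_{F\in\cF_j}\frac{\|\mu(F)\|}{n^{v(F)-r}},
\]
where $(n)_v=n(n-1)\cdots(n-v+1)$. Thus $D_r(n,p)=D(n,p)$.

\begin{theorem}\label{thm:main}
Let $k\ge r\ge2$. The following hold for all $n\ge n_0(r,k)$ and all $0<p<1$, with implicit constants depending only on $r$ and $k$.

(a) If $k<2r$, then
\[
u_k(n,p)=\Theta\big(D_k(n,p)\,n^{k-r}\big).
\]

(b) If $k\ge2r$, then
\[
u_k(n,p)=\Theta\big(\max\{D_{2r-1}(n,p),\,p(1-p)\}\,n^{k-r}\big).
\]
\end{theorem}

For graphs and $p\le1/2$, this says that
\begin{align*}
u_3(n,p)&=\Theta\Big(nD(n,p)+\big\|3p^2\tbinom n3\big\|+\big\|p^3\tbinom n3\big\|\Big),\\
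u_k(n,p)&=\Theta\Big(\max\{D(n,p),p\}\,n^{k-2}+\big\|3p^2\tbinom n3\big\|\,n^{k-3}\Big)\qquad(k\ge4).
\end{align*}
The triangle term is absent from the second line because $\|p^3\binom n3\|\le pn$. The theorem also locates the point at which~\eqref{eq:old} breaks down, and this point is the same for every $r$.

\begin{corollary}\label{cor:range}
Let $k\ge2r$. Then~\eqref{eq:old} holds whenever $p(1-p)=\Omega(1/n)$. If $p_0n\to0$ and $p_0n^r\to\infty$, then~\eqref{eq:old} fails for some $p=\Theta(p_0)$.
\end{corollary}

Part (a) includes the case $D_k(n,p)=0$. It therefore extends the existence theorem for proportional graphs to all uniformities, with a bound on $n$ that does not depend on $p$.

\begin{corollary}\label{cor:prop}
Let $r\le k<2r$ and $n\ge n_0(r,k)$. Then $u_k(n,p)=0$ if and only if $\mu(F)$ is an integer for every $F\in\cF_k$. For each rational $p\in(0,1)$ this happens for infinitely many $n$.
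\end{corollary}

Most of the work lies in the upper bound. As in~\cite{JS,NPS,Yu}, we modify a random $r$-graph and keep track of its signed subgraph counts. Those papers steer the counts by flipping individual edges. We instead rewrite vertex-disjoint pieces, whose orders range from a constant to about $\sqrt n$. The sunflower lemma lets us group the pieces so that their interactions with the rest of the $r$-graph cancel exactly. This use of sunflowers to find disjoint sets with equal sums goes back to Erd\H os and S\'ark\"ozy~\cite{ESa}. Reserving flexible pieces in advance is in the spirit of the absorbing method~\cite{RRS}.

Section~\ref{sec:lower} contains the lower bound and Section~\ref{sec:upper} the upper bound. The corollaries are deduced in Section~\ref{sec:cor}, and Section~\ref{sec:end} lists some remaining questions. We always take $n$ to be large. An $r$-graph without isolated vertices is identified with its edge set. We write $\rnd x$ for the integer nearest to $x$, with ties rounded down, so that $\rnd x\le2x$ for $x\ge0$.

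\section{Lower bound for $u_k(n,p)$}\label{sec:lower}

The lower bounds given by $D(n,p)$ and by $p(1-p)$ are due to~\cite{NPS} for graphs and to~\cite{Yu} for $r\ge3$. We derive the full bound from two lemmas that will be needed again later.

Let $G$ be an $r$-graph on $[n]$ with edge indicator $I_G$. Put $\xi_e:=I_G(e)-p$ and $\xi_R:=\prod_{e\in R}\xi_e$. For a uniformly random injection $\phi:V(F)\to[n]$, let
\[
t(F):=\Prob[\phi(F)\subseteq G],\qquad s(F):=\E[\xi_{\phi(F)}].
\]
Isolated vertices of $F$ do not affect these quantities. For $F\in\cF_k$, let $\kappa(F)=\Theta(n^{v(F)})$ be the number of copies of $F$ on $[n]$, and let $S(F,G)$ be the sum of $\xi_{F'}$ over these copies $F'$. Then
\[
X(F,G)=\kappa(F)t(F),\qquad \mu(F)=\kappa(F)p^{e(F)},\qquad S(F,G)=\kappa(F)s(F).
\]
Substituting $I_G(e)=p+\xi_e$ gives
\begin{equation}\label{eq:ts}
t(F)-p^{e(F)}=\sum_{\emptyset\ne J\subseteq E(F)}p^{e(F)-e(J)}s(J).
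\end{equation}

\begin{lemma}\label{lem:norms}
The quantities $u_k(G,p)/n^k$, $\max_{F\in\cF_k}|t(F)-p^{e(F)}|$ and $\max_{F\in\cF_k}|s(F)|$ are within constant factors of each other, uniformly in $G$ and $p$.
\end{lemma}

\begin{proof}
For an $r$-graph $H$ on $[k]$, put $z(H):=\big(N(H,G)-\E[N(H,\Gnp)]\big)|\Aut(H)|/(n)_k$. For each $F$ on $[k]$ we have $t(F)-p^{e(F)}=\sum_{H\supseteq F}z(H)$. Both this system and~\eqref{eq:ts} are unitriangular, of bounded size and with bounded coefficients. So their inverses have bounded coefficients too.
\end{proof}

\begin{lemma}\label{lem:product}
Let $H\in\cF_k$ be the vertex-disjoint union of $H_1,H_2\in\cF_k$. Then
\[
s(H_1)s(H_2)=\big(1-O(1/n)\big)s(H)+\beta+O\Big(\max_{J\in\cF_{v(H)-1}}|s(J)|\Big),
\]
where $\beta=O(p(1-p)n^{-r})$. If $H_1$ and $H_2$ are single edges, then $\beta=p(1-p)/\binom nr$.
\end{lemma}

\begin{proof}
The left side is $\E[\xi_{\phi_1(H_1)}\xi_{\phi_2(H_2)}]$ for independent random injections $\phi_1,\phi_2$. Condition on which vertices have equal images. With probability $1-O(1/n)$ there are none, and the conditional expectation is $s(H)$. Otherwise, use $\xi_e^2=p(1-p)+(1-2p)\xi_e$ on each repeated edge. This gives a bounded combination of values $s(J)$ with $v(J)<v(H)$, and possibly a constant term. The constant term occurs only if $\phi_1(H_1)=\phi_2(H_2)$, and then it equals $(p(1-p))^{e(H_1)}$. This event has probability $O(n^{-r})$, and probability exactly $1/\binom nr$ for two single edges.
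\end{proof}

Since $X(F,G)$ is an integer, $|t(F)-p^{e(F)}|\ge\|\mu(F)\|/\kappa(F)$. Lemma~\ref{lem:norms} therefore gives $u_k(G,p)=\Omega(D_k(n,p)n^{k-r})$. If $k\ge2r$, apply Lemma~\ref{lem:product} to two disjoint edges. As $|s(F)|\le1$ for every $F$, we obtain $p(1-p)/\binom nr=O(\max_{F\in\cF_k}|s(F)|)$, and hence $u_k(G,p)=\Omega(p(1-p)n^{k-r})$. This proves both lower bounds in Theorem~\ref{thm:main}.

\section{Upper bound for all $k$ and $p$}\label{sec:upper}

Since $u_r(n,p)=D(n,p)$, we assume that $k>r$. Put $\ell:=\min\{k,2r-1\}$ and
\[
\delta:=\begin{cases}
D_\ell(n,p)\,n^{-r},&k<2r,\\
\max\{D_\ell(n,p),\,p(1-p)\}\,n^{-r},&k\ge2r.
\end{cases}
\]
Our aim is to find $G$ with $u_k(G,p)=O(\delta n^k)$. We often use that \emph{any two edges of a member of $\cF_\ell$ intersect}, and that
\begin{equation}\label{eq:rare}
p^{e(J)}=O(\delta)\qquad\text{whenever $J\in\cF_\ell$ and $\mu(J)\le1/2$.}
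\end{equation}

\begin{lemma}\label{lem:reduce}
Suppose that every connected $H\in\cF_k$ satisfies $s(H)=O(\delta)$ or $t(H)=p^{e(H)}+O(\delta)$. Then $u_k(G,p)=O(\delta n^k)$.
\end{lemma}

\begin{proof}
We get $s(H)=O(\delta)$ for all $H\in\cF_k$ by lexicographic induction on $(v(H),e(H))$. For connected $H$, use the hypothesis and~\eqref{eq:ts}. If $H$ is disconnected, then $k\ge2r$, so $\beta=O(\delta)$ in Lemma~\ref{lem:product}, and that lemma gives the bound. Now apply Lemma~\ref{lem:norms}.
\end{proof}

Let $\kappa(J,F)=O(n^{v(F)-v(J)})$ be the number of copies of $F$ on $[n]$ that contain a given copy of $J$. Then~\eqref{eq:ts} can be written as
\begin{equation}\label{eq:XS}
X(F,G)=\mu(F)+\sum_J\kappa(J,F)\,p^{e(F)-e(J)}S(J,G),
\end{equation}
where $J$ runs over the members of $\cF_k$ contained in $F$, and $\kappa(F,F)=1$. By inclusion--exclusion, the value of $\mu(F)$ at density $1-p$ is $\kappa(F)+\sum_J(-1)^{e(J)}\kappa(J,F)\mu(J)$. The coefficients are integers, so $D_\ell(n,1-p)=\Theta(D_\ell(n,p))$. By taking complements we may therefore assume that $p\le1/2$.

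If the upper bound were false, there would be a sequence of pairs $(n,p)$ with $n\to\infty$ and $u_k(n,p)>\omega(n)\delta n^k$, where $\omega(n)\to\infty$. So it suffices to show that every sequence has a subsequence along which $u_k(n,p)=O(\delta n^k)$. From now on constants may depend on the subsequence. We may assume that
\[
\alpha_n:=\log_n(1/p)\to\alpha\in[0,\infty],
\]
and that, for each $F\in\cF_\ell$, the inequality $\mu(F)>1/2$ holds either always or never.

Suppose that $\alpha\ge r$. Let $G$ be a matching with $\rnd{p\binom nr}\le n^{o(1)}$ edges. The single edge satisfies the hypothesis of Lemma~\ref{lem:reduce}. Every other connected $H$ has $t(H)=0$ and $p^{e(H)}\le p^2=O(\delta)$, by~\eqref{eq:rare} applied to two edges on $r+1$ vertices. Thus we may assume that $\alpha<r$.

For an $r$-graph $J$, possibly with isolated vertices, put
\[
\nu(J):=n^{v(J)}p^{e(J)},\qquad \rho_n(J):=v(J)-\alpha_ne(J),\qquad \rho(J):=v(J)-\alpha e(J).
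\]
Then $\nu(J)=n^{\rho_n(J)}=n^{\rho(J)+o(1)}$. With unions and intersections taken on both vertices and edges,
\begin{equation}\label{eq:modular}
\nu(J\cup J')\,\nu(J\cap J')=\nu(J)\,\nu(J').
\end{equation}
Call $J$ \emph{abundant} if $\rho(I)>0$ for every subgraph $I\subseteq J$ with at least one vertex. A minimal non-abundant $r$-graph $K$ is connected, has at least two edges and satisfies $\rho(K)\le0$. Such $K$ exist only if $\alpha>0$. Let $\cA$ consist of the abundant members of $\cF_\ell$, and $\cM$ of its minimal non-abundant members.

Fix $\eps\in(0,1/2]$ such that $\rho(J)\ge2\eps$ for all abundant $J$ with $1\le v(J)\le2k$. For these $J$ we have $\rho_n(J)\ge\eps$ and $\nu(J)\ge n^\eps$. If $\alpha>0$, we also require $\eps\le\alpha$. Put $\gamma:=\eps/(20k)$.

Here is the plan. The members of $\cM$ are rare, so we delete their random copies and plant the right numbers by hand. The counts of the members of $\cA$ are corrected exactly by rewriting certain reserved subgraphs, called gadgets. These can absorb a small constant multiple of each standard deviation, and a central limit theorem supplies a starting point that is close enough. The remaining counts need no correction, except in one borderline situation that we handle by conditioning.

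We begin with the central limit theorem. For graphs it is due to Janson~\cite{Ja}, and we include the standard moment proof.

\begin{lemma}\label{lem:clt}
Let $\sigma_F^2:=\kappa(F)(p(1-p))^{e(F)}=\Theta(\nu(F))$. The variables $S(F,\Gnp)/\sigma_F$, $F\in\cA$, converge jointly to independent standard normal variables.
\end{lemma}

\begin{proof}
For $H_1,\dots,H_m\in\cA$, expand $\E\prod_iS(H_i,\Gnp)$ as a sum over copies $H_1',\dots,H_m'$, with union $J$. A term vanishes unless every edge of $J$ is covered at least twice, and then its absolute value is at most $p^{e(J)}$. So each such overlap pattern contributes $O(\nu(J))$. Put $A_i:=H_i'\cap\bigcup_{j<i}H_j'$ and $B_i:=H_i'\cap\bigcup_{j>i}H_j'$. Since $A_i\cup B_i=H_i'$, identity~\eqref{eq:modular} gives
\[
\nu(J)^2=\prod_i\frac{\nu(H_i)}{\nu(A_i)}\prod_i\frac{\nu(H_i)}{\nu(B_i)}=\prod_i\frac{\nu(H_i)}{\nu(A_i\cap B_i)}.
\]
All the last denominators are at least $1$. If some vertex is covered three times, one of them is at least $n^\eps$, and the pattern contributes $o(\prod_i\sigma_{H_i})$. Otherwise, by connectivity, the copies form vertex-disjoint pairs of equal copies. Each such pairing contributes $(1+o(1))\prod_i\sigma_{H_i}$. Thus all joint moments tend to the Gaussian ones.
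\end{proof}

An $r$-graph is \emph{$F$-partite} if its vertices are split into classes $V_x$, $x\in V(F)$, and each edge is a transversal of $(V_x)_{x\in f}$ for some $f\in E(F)$. We call $f$ the \emph{colour} of the edge. A \emph{transversal copy} of $F$ has one vertex in each class and one edge of each colour. Our gadgets will have order about $m$ and density $m^{-\alpha_n}$, where $m\le\sqrt n$. This scaling is familiar from the detection of planted dense subhypergraphs~\cite{DMW}. Put $j^*:=\lfloor\frac12\log_2n\rfloor$.

\begin{lemma}\label{lem:gadget}
For each $F\in\cA$ and $0\le j\le j^*$ there is an $F$-partite $r$-graph $B_{F,j}$ with at most $k2^j$ vertices such that, uniformly in $j$:

(i) its number $q_{F,j}$ of transversal copies of $F$ is $\Theta(2^{j\rho_n(F)})$, and $q_{F,0}=1$;

(ii) all its subgraphs with at most $2k$ vertices are abundant, and
\begin{equation}\label{eq:gadget}
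X(J,B_{F,j})=O\big(2^{-\eps(j^*-j)}\nu(J)^{1/2}\big)\qquad\text{for all }J\in\cF_{2k}.
\end{equation}
\end{lemma}

\begin{proof}
Put $m:=2^j$. For abundant $J\in\cF_{2k}$ we have $m^{\rho_n(J)}\le2^{-\eps(j^*-j)}\nu(J)^{1/2}$, so in place of~\eqref{eq:gadget} we may prove the bound $O(m^{\rho_n(J)})$ for these $J$. If $m$ is less than a suitable large constant, take $B_{F,j}=F$.

Otherwise take classes of size $m$, and include each permitted edge independently with probability $m^{-\alpha_n}$. The expected number of copies of any fixed $J$ is $O(m^{\rho_n(J)})$. The number of transversal copies of $F$ has mean $m^{\rho_n(F)}$. Two overlapping copies have an abundant intersection, so its variance is $O(m^{2\rho_n(F)-\eps})$.

Delete all edges lying in a minimal non-abundant subgraph $K$ with at most $2k$ vertices. Such $K$ has $\rho_n(K)\le\eps/2$, while its intersection with an overlapping copy of $F$ is abundant. Hence the expected number of transversal copies destroyed is $O(m^{\rho_n(F)-\eps/2})$. By the inequalities of Chebyshev and Markov, some outcome has all the required properties.
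\end{proof}

Fix the following pairwise vertex-disjoint $r$-graphs inside $[n]$:
\begin{itemize}
\item for each $F\in\cA$ and $0\le j\le j^*$, a family of $\lceil n^\gamma\rceil$ copies of $B_{F,j}$, the \emph{gadgets of type $(F,j)$};
\item for each $K\in\cM$, a family of $\rnd{\mu(K)}$ copies of $K$, the \emph{seeds}.
\end{itemize}
The gadgets occupy a set $U$ of $O(n^{1/2+\gamma})$ vertices, and the seeds occupy a set $W$ of at most $n^{o(1)}$ vertices. Every seed has $\rho=0$. Let $P$ be the union of the seeds.

We next define the random $r$-graph $G_1$ from which the construction starts. Call the situation \emph{exceptional} if $\cM$ contains a complete $r$-graph $K$ with $w:=v(K)<\ell$ and $\mu(K)>1/2$. There is at most one such $K$. As $r<w<2r-1$, this cannot happen for graphs. \emph{Outside the exceptional case, we simply take $G_1=\Gnp$.}

In the exceptional case we also have to control how the seed cliques attach to the other vertices. Here $\rho(K)=0$, so $\alpha=w/\binom wr\le1$. Put $a:=\rnd{\mu(K)}$ and $d:=\lfloor1/\alpha\rfloor\ge1$. Since $\nu(K)=(np^{1/\alpha})^w$, we have
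\begin{equation}\label{eq:d}
np^d=\Omega(1),\qquad np^{d+1}=n^{-\Omega(1)},\qquad d<r/\alpha=\tbinom{w-1}{r-1}.
\end{equation}
The \emph{link} of a vertex $z$ on a set $Q\not\ni z$ consists of the $(r-1)$-subsets of $Q$ that form an edge with $z$. Let $L$ and $L'$ range over isomorphism types of $(r-1)$-graphs on $w$ vertices. Let $\pi_L$ be the probability that a given link on a $w$-set in $\Gnp$ has type $L$. Let $\lambda(L,L')$ count the spanning subgraphs of $L'$ of type $L$, and put $\lambda_L:=\sum_{L'}\lambda(L,L')\pi_{L'}$. Define integers $y_L$ by the unitriangular system
\begin{equation}\label{eq:links}
\sum_{1\le e(L')\le d}\lambda(L,L')\,y_{L'}=\rnd{a(n-w)\lambda_L}\qquad(1\le e(L)\le d).
\end{equation}
Both $a|W|p$ and $anp^{d+1}$ tend to $0$, so $y_L=a(n-|W|)\pi_L+O(1)$. Moreover $y_L\ge0$. This is immediate from~\eqref{eq:links} if $e(L)=d$, and it follows from $n\pi_L\to\infty$ if $e(L)<d$. Share each $y_L$ as equally as possible among the vertex sets $Q$ of the $a$ seed copies of $K$, and call the shares $y_L(Q)$. Let $G_1$ be $\Gnp$ conditioned on the following events, for every such $Q$.
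\begin{itemize}
\item[(E1)] For $1\le e(L)\le d$, exactly $y_L(Q)$ vertices outside $W$ have a link of type $L$ on $Q$. All other vertices outside $W$ have an empty link on $Q$.
\item[(E2)] If $w+2\le\ell$, then exactly $\rnd{p|\Sigma_Q|}$ members of $\Sigma_Q$ are edges, where $\Sigma_Q$ is the family of $r$-sets $e\not\subseteq W$ with $|e\cap Q|=r-2$.
\end{itemize}
Condition (E2) occurs only for $r\ge4$. It follows that all these conditions concern pairwise disjoint families of $r$-sets, each member of which meets $W$. We call these families \emph{slices}. The conditioning has little effect on polynomials of bounded degree.

\begin{lemma}\label{lem:transfer}
Let $R$ range over edge sets spanning at most $k$ vertices, and let $c_R$ be real numbers. In $G_1$ we have $\Prob[R\subseteq G_1]=O(p^{|R|})$ and
\[
\E\Big[\Big(\sum_Rc_R\xi_R\Big)^2\Big]\le n^{o(1)}\sum_Rc_R^2\,p^{|R|}.
\]
If the sum involves only $O(1)$ slices, then $n^{o(1)}$ can be replaced by $O(1)$.
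\end{lemma}

\begin{proof}
In $\Gnp$ the $\xi_R$ are orthogonal and $\E[\xi_R^2]\le p^{|R|}$, so only the exceptional case needs an argument. Before conditioning, a slice consists of $M\ge n/2$ independent and identically distributed \emph{cells}: links in (E1), and single $r$-sets in (E2). A cell has one of boundedly many types $\tau$, with probabilities $\pi_\tau$. We prescribe the number $y_\tau$ of cells of each type. By construction and~\eqref{eq:d},
\[
y_\tau=M\pi_\tau+O(1)\qquad\text{and}\qquad y_\tau=O(M\pi_\tau).
\]
Write $\mathrm{Po}(x)$ for a Poisson variable with mean $x$. The probability that $M'$ independent cells have type counts $(y'_\tau)$, with sum $M'$, is
\[
\prod_\tau\Prob[\mathrm{Po}(M'\pi_\tau)=y'_\tau]\Big/\Prob[\mathrm{Po}(M')=M'].
\]
By Stirling's formula this is $O\big(M^{1/2}\prod_\tau(1+M\pi_\tau)^{-1/2}\big)$ whenever $M/2\le M'\le M$, and it has exactly this order when $M'=M$ and $y'=y$. By Bayes' rule, the conditioned law of any at most $M/2$ cells has density $O(1)$ with respect to their original law.

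Divide the cells of each slice into $2^{k+2}$ almost equal parts, and classify the sets $R$ by the parts that they meet. As $|R|\le2^k$, there are $n^{o(1)}$ classes, and only $O(1)$ if $O(1)$ slices are involved. A class involves at most $2^k$ slices and at most half the cells of each. Its variables thus have joint density $O(1)$ with respect to $\Gnp$. This gives the first claim, and the second moment bound with factor $O(1)$ within each class. Sum over the classes by the Cauchy--Schwarz inequality.
\end{proof}

Couple $G_1$ with $G_0\sim\Gnp$ so that they agree on all $r$-sets disjoint from $W$. Applying Lemma~\ref{lem:transfer} and orthogonality in $G_0$ to the copies of $H$ that meet $W$, we get
\begin{equation}\label{eq:couple}
\E\big[(S(H,G_1)-S(H,G_0))^2\big]\le n^{-1+o(1)}\nu(H)\qquad(H\in\cF_k).
\end{equation}

A \emph{stray} is a copy in $G_1$, avoiding $U\cup W$, of some $K\in\cM$ with $\rho(K)=0$. Gadgets, seeds and strays are all called \emph{blocks}. Let $G^+$ be the union of $G_1$ with all gadgets and seeds.

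\property{A}{No edge of $G_1$ lies inside $W$. There are at most $n^\gamma$ strays, and they are pairwise vertex-disjoint. Every copy of a member of $\cM$ in $G^+$ is a seed or a stray.}

\begin{lemma}\label{lem:A}
Property A holds with probability $1-o(1)$.
\end{lemma}

\begin{proof}
We may assume that $\cM\ne\emptyset$, so $\alpha>0$. We use first moments. The expected number of edges inside $W$ is $O(p|W|^r)=o(1)$, and that of strays is at most $n^{o(1)}$. Two distinct overlapping strays have an abundant intersection, so by~\eqref{eq:modular} the expected number of such pairs is at most $n^{-\eps+o(1)}$.

Consider a copy of $K\in\cM$ in $G^+$, and let $J$ be the set of its edges that lie in gadgets or seeds. These edges pairwise intersect, so they lie in one gadget or seed. If $J$ is the whole copy, then the copy is a seed, by Lemma~\ref{lem:gadget}(ii) and minimality. If $J=\emptyset$ and the copy is not a stray, then $\rho(K)<0$ or the copy meets $U\cup W$. The expected number of such copies is $o(1)$. In the remaining case $J$ is abundant, and by~\eqref{eq:gadget} it has at most $n^{\gamma+o(1)}\nu(J)^{1/2}$ possible positions. The expected number of extensions of each is $O(\nu(K)/\nu(J))$. The total is at most $n^{\gamma-\eps/2+o(1)}=o(1)$.
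\end{proof}

We now estimate the effect of changing $G_1$ on blocks. For edge sets $A\subseteq B$ and connected $H\in\cF_k$, define
\begin{align*}
b_H(B,A)&:=\sum_{H'\subseteq B,\ H'\cong H}\ \prod_{e\in H'}(I_A(e)-p),\\
\Err_H(G;B,A)&:=S\big(H,(G\setminus B)\cup A\big)-S(H,G)-b_H(B,A).
\end{align*}
The term $b_H$ does not depend on $G$, is additive over vertex-disjoint parts of $B$, and satisfies $|b_H(B,A)|\le X(H,B)$. Put $\theta_H:=n^{-\eps/4}\nu(H)^{1/2}$ if $H$ is abundant, and $\theta_H:=\nu(H)^{1/2}$ otherwise.

\begin{lemma}\label{lem:fixed}
Let $B$ be a fixed vertex-disjoint union of at most $k$ $r$-graphs, each a gadget or a copy of some $K\in\cM$ with $\rho(K)=0$. For every fixed $A\subseteq B$ and connected $H\in\cF_k$,
\[
\E\big[\Err_H(G_1;B,A)^2\big]\le n^{o(1)}\theta_H^2,
\]
uniformly in $A$ and $B$.
\end{lemma}

\begin{proof}
Every subgraph of $B$ with at most $2k$ vertices has $\rho\ge0$. Also,
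\begin{equation}\label{eq:Bcount}
X(J,B)\le n^{o(1)}\nu(J)^{1/2}\qquad(J\in\cF_{2k}).
\end{equation}
For connected $J$ this follows from~\eqref{eq:gadget}, as the other parts of $B$ have bounded size. For general $J$, multiply over its components.

In the definition of $\Err_H$, the copies of $H$ with no edge in $B$ cancel. What remains is
\[
-\sum_{H'\cong H,\ E(H')\cap B\ne\emptyset}\xi_{H'}+\sum_{R\ne\emptyset}c_R\xi_R,
\]
where $|c_R|$ is at most the number of copies $H'\ne R$ of $H$ with $H'\setminus B=R$. By Lemma~\ref{lem:transfer} and~\eqref{eq:Bcount}, the first sum has second moment at most $n^{o(1)}e(B)n^{-r}\nu(H)\le n^{-r/2+o(1)}\nu(H)$, which is small enough.

For the second sum, classify the copies counted by $c_R$ according to the non-empty proper subset $J\subset E(H)$ that is mapped into $B$, and the isomorphism from $H\setminus J$ to $R$. There are $O(1)$ classes. By the Cauchy--Schwarz inequality,
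\[
\sum_Rc_R^2\,p^{|R|}=O\Big(\sum_Jp^{e(H)-e(J)}M_J\Big),
\]
where $M_J$ counts the pairs of injections $\phi,\phi':V(H)\to[n]$ that map $J$ into $B$ and agree on every vertex covered by $E(H)\setminus J$.

Since $H$ is connected, $I:=\phi(J)\cap\phi'(J)$ has at least one vertex. Fix the overlap pattern of $\phi(J)$ and $\phi'(J)$. By~\eqref{eq:Bcount} applied to their union and by~\eqref{eq:modular}, the restrictions of $\phi,\phi'$ to $V(J)$ can be chosen in at most $n^{o(1)}\nu(J)/\nu(I)^{1/2}$ ways. Their common values on the other vertices can be chosen in at most $n^{v(H)-v(J)}$ ways. So this pattern contributes at most $n^{o(1)}\nu(H)/\nu(I)^{1/2}$. We always have $\nu(I)\ge n^{-o(1)}$, since $I\subseteq B$. If $H$ is abundant, then $\nu(I)\ge n^\eps$. Lemma~\ref{lem:transfer} completes the proof.
\end{proof}

A \emph{rewriting} is a pair $(B,A)$ in which $B$ is a vertex-disjoint union of blocks, and $A$ consists of all the seeds in $B$ together with some colour classes of each gadget in $B$. The next property allows us to choose a rewriting after seeing $G_1$.

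\property{B}{$|\Err_H(G_1;B,A)|\le n^{3k\gamma}\theta_H$ for all rewritings $(B,A)$ and all connected $H\in\cF_k$.}

For abundant $H$ this bound is $n^{-\eps/10}\nu(H)^{1/2}$.

\begin{lemma}\label{lem:B}
Property B holds with probability $1-o(1)$.
\end{lemma}

\begin{proof}
Fix $H$, and let $Z$ be the sum of $|\Err_H(G_1;B,A)|$ over the rewritings with at most $k$ blocks. Consider one possible such rewriting, and let $T$ be the union of its intended strays. As $T$ avoids $W$, the event $T\subseteq G_1$ has probability $p^{e(T)}$, and conditionally on it $G_1$ is distributed as $G_1\cup T$. By definition,
\[
\Err_H(G_1\cup T;B,A)=\Err_H(G_1;B,A)-\Err_H(G_1;T,T)-b_H(T,T).
\]
The last term is $O(1)$, and vanishes unless $\rho(H)\ge0$, so its size is at most $n^{o(1)}\theta_H$. By Lemma~\ref{lem:fixed}, this rewriting contributes at most $p^{e(T)}n^{o(1)}\theta_H$ to $\E[Z]$. The sum of $p^{e(T)}$ over all possible $T$ is $n^{o(1)}$, and the rest of the rewriting can be chosen in at most $n^{k\gamma+o(1)}$ ways. Hence $\E[Z]\le n^{k\gamma+o(1)}\theta_H$.

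Now assume Property A, and take any rewriting. For a set $\mathcal T$ of its blocks, let $f(\mathcal T)$ be the value of $\Err_H$ when only these blocks are rewritten. A copy of $H$ meets at most $k$ blocks. So $f$ is a multilinear polynomial of degree at most $k$ in the indicators of at most $n^{\gamma+o(1)}$ blocks. Each coefficient is a signed sum of distinct values $f(\mathcal T)$ with $|\mathcal T|\le k$, and thus has size at most $Z$. Therefore $|f|\le n^{k\gamma+o(1)}Z$, and Markov's inequality for $Z$ finishes the proof.
\end{proof}

To make exact corrections we use the following form of the argument in~\cite{ESa}.

\begin{lemma}\label{lem:sums}
For all $\gamma>0$ and $m\in\mathbb N$ there is $h\in\mathbb N$ such that the following holds for each fixed $M$ and all large $n$. In any list of at least $n^{\gamma/2}$ vectors from $(\mathbb Z\cap[-n^m,n^m])^m$, there are $M$ disjoint sets of exactly $h$ positions with equal sums.
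\end{lemma}

\begin{proof}
Choose $i\ge2$ with $i\gamma/2>m^2$, and put $h:=i!$. There are $\Omega(n^{i\gamma/2})$ sets of $i$ positions and $O(n^{m^2})$ possible sums. So the number of $i$-sets with the most popular sum tends to infinity. The sunflower lemma~\cite{ER} states that among any more than $i!(g-1)^i$ sets of size $i$ there are $g$ whose pairwise intersections all coincide. Apply it with $g=Mh$ and remove the common intersection. This leaves $Mh$ disjoint sets with equal sums and a common size $i'\in[i]$. Merge them in groups of $h/i'$.
\end{proof}

Assume Property A, and obtain $G_2$ from $G_1$ by deleting the edges of all strays and adding all seeds. Let $B$ be a gadget of type $(F,j)$, and let $T\subseteq E(F)$. To put $B$ into \emph{state $T$} means to delete the edges of $B$ from $G_2$ and then insert those with colours in $T$. Let $x(B,T)\in\mathbb Z^{\cA}$ be the resulting change in $(X(H,G_2))_{H\in\cA}$. A copy of a member of $\cA$ cannot have edges in two gadgets. Hence \emph{the changes made by different gadgets add up exactly}.

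Order $\cA$ as $F_1\prec\dots\prec F_m$, first by the number of edges and then by the number of vertices, breaking ties arbitrarily. We claim that
\begin{equation}\label{eq:alt}
\sum_{T\subseteq E(F)}(-1)^{e(F)-|T|}x(B,T)_H=
\begin{cases}0,&H\prec F,\\ q_{F,j},&H=F.\end{cases}
\end{equation}
By inclusion--exclusion, the left side counts the copies of $H$ in $G_2\cup B$ that use every colour of $B$. There are none if $e(H)<e(F)$. If $e(H)=e(F)$, such a copy lies in $B$ and meets every vertex class. So $v(H)\ge v(F)$, with equality precisely for the transversal copies of $F$. This proves~\eqref{eq:alt}. (Such alternating sums also underlie the decoupling method used in~\cite{SSZ}.)

The sum in~\eqref{eq:alt} involves many states of one gadget, which cannot be used together. We replace them by states of different groups of gadgets. The \emph{profile} $(x(B,T))_T$ of a gadget has boundedly many integer coordinates, each of size $O(n^k)$. Let $h$ be the constant that Lemma~\ref{lem:sums} gives for such vectors. It does not depend on $G_1$. For each type, keep $\Omega(n^\gamma)$ gadgets whose profiles are congruent modulo $h$. Among them we can find any bounded number of disjoint \emph{teams} of $h$ gadgets, all with the same total profile. This total is divisible by $h$.

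A \emph{large switch} of type $(F,j)$ consists of $2^{e(F)}$ such teams, indexed by the sets $T\subseteq E(F)$. It has two positions. When it is \emph{on}, for each $T$ with $e(F)-|T|$ even, every gadget in team $T$ is in state $T$, and the other teams are left as in $G_2$. When it is \emph{off}, the same holds with ``odd'' in place of ``even''. A \emph{small switch} for $F$ is defined in the same way, with single kept gadgets of type $(F,0)$ in place of teams. By~\eqref{eq:alt}, turning a switch from off to on has the following effect.
\begin{itemize}
\item[(S1)] A large switch of type $(F,j)$ increases the count of $F$ by exactly $hq_{F,j}$. It preserves the counts of all $H\prec F$, and preserves the counts of all $H\in\cA$ modulo $h$.
\item[(S2)] Modulo $h$, a small switch for $F$ increases the count of $F$ by $1$ and preserves the counts of all $H\prec F$.
\end{itemize}

By Lemma~\ref{lem:gadget}(i) there is an integer constant $C_0$ with $q_{F,j+1}\le C_0q_{F,j}$ for all $F$ and $j<j^*$. Using distinct gadgets throughout, form $2C_0$ large switches of each type and $h$ small switches for each $F\in\cA$. In the \emph{initial setting}, $C_0$ large switches of each type are on and all other switches are off.

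Every setting of the switches, together with the treatment of seeds and strays, is a rewriting of $G_1$. It uses $O(1)$ gadgets of each type. Summing the geometric series in~\eqref{eq:gadget}, we see that
\begin{equation}\label{eq:bsize}
\text{in any setting, the gadgets contribute $O(\nu(H)^{1/2})$ to $b_H$.}
\end{equation}
Seeds and strays contribute $O(n^\gamma)$, which is $o(\nu(H)^{1/2})$ for $H\in\cA$. They contribute nothing if $v(H)\ge2r$. Let $b_H^0$ be the contribution of the gadgets in the initial setting. The number of gadgets of each type in each state is fixed in advance, so \emph{$b_H^0$ does not depend on $G_1$}, although the choice of teams does.

Next we choose the targets. In the order $\prec$, choose real numbers $S_F$, each with the least possible absolute value, such that
\begin{equation}\label{eq:target}
x_F:=\mu(F)+\sum_J\kappa(J,F)\,p^{e(F)-e(J)}S_J
\end{equation}
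is an integer for every $F\in\cA$. Here $J$ runs over the subgraphs of $F$, as in~\eqref{eq:XS}; they all belong to $\cA$. Then $|S_F|\le1/2$. Also $|S_F|\le\|\mu(F)\|+\sum_{J\ne F}\kappa(J,F)|S_J|$, so induction gives
\begin{equation}\label{eq:SF}
S_F=O(\delta n^{v(F)})\qquad(F\in\cA).
\end{equation}
Choose constants $0<\eta_1<\dots<\eta_{m+1}=1$, with each $\eta_i$ sufficiently small in terms of $\eta_{i+1}$ and the constants fixed so far.

\property{C}{$|S(F,G_1)+b_F^0-S_F|\le\eta_1\nu(F)^{1/2}$ for every $F\in\cA$.}

The numbers $(S_F-b_F^0)/\sigma_F$ are deterministic and bounded. By Lemma~\ref{lem:clt} and~\eqref{eq:couple}, Property C therefore has probability at least some constant $c>0$.

\begin{proposition}\label{prop:exact}
If Properties A, B and C hold, then some setting of the switches gives an $r$-graph $G$ with $X(F,G)=x_F$ and $S(F,G)=S_F$ for all $F\in\cA$.
\end{proposition}

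\begin{proof}
Start from the initial setting. Write $G$ for the current $r$-graph and $b_H$ for the value belonging to the current rewriting. Using (S2) in the order $\prec$, turn on small switches so that $X(F,G)\equiv x_F\pmod h$ for all $F\in\cA$. This changes each $b_H$ by $O(1)$. From now on we move only large switches, so these congruences persist.

We treat $F_1,\dots,F_m$ in turn. Before step $i$ we require that
\begin{equation}\label{eq:inv}
X(J,G)=x_J\quad(J\prec F_i),\qquad |b_H-b_H^0|\le\eta_i\nu(H)^{1/2}\quad(H\in\cA).
\end{equation}
This holds for $i=1$. Suppose that it holds for $i$, and put $F:=F_i$. Comparing~\eqref{eq:XS} with~\eqref{eq:target} shows that $S(J,G)=S_J$ for $J\prec F$, and that $X(F,G)-x_F=S(F,G)-S_F$. By Properties B and C, this difference equals $hy$ for an integer $y$ with $|y|\le3\eta_i\nu(F)^{1/2}$.

Put $g:=\lfloor\log_2(1/\eta_i)/(2k)\rfloor$. Since $\rho_n(F)\le k$, Lemma~\ref{lem:gadget}(i) gives $q_{F,j^*-g}=\Omega(\eta_i^{1/2}\nu(F)^{1/2})$. As $\eta_i$ is small, this exceeds $|y|$. Since $q_{F,0}=1$, repeated division with remainder yields
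\[
|y|=\sum_{j=0}^{j^*-g}c_j\,q_{F,j}\qquad\text{with integers }0\le c_j\le C_0.
\]
For each $j$, turn off $c_j$ large switches of type $(F,j)$ if $y>0$, and turn on $c_j$ of them if $y<0$. By (S1) we now have $X(F,G)=x_F$, and the earlier counts are unchanged. By~\eqref{eq:gadget}, each $b_H$ has changed by
\[
O\big(2^{-\eps g}\nu(H)^{1/2}\big)=O\big(\eta_i^{\eps/(2k)}\nu(H)^{1/2}\big).
\]
The implicit constants in this step do not depend on $\eta_1,\dots,\eta_m$. So the second part of~\eqref{eq:inv} now holds with $\eta_{i+1}$, and we can continue. After step $m$ all counts are correct, and~\eqref{eq:XS} gives $S(F,G)=S_F$.
\end{proof}

We need one more set of estimates on $G_1$. In the exceptional case, let $H\in\cF_\ell$ contain a specified copy of the clique $K$, together with $j\ge2$ further vertices and $i$ further edges. For each of the $a$ sets $Q$, put $Y_Q(H):=\sum_\phi\xi_{\phi(H\setminus K)}$, evaluated in $G_1$. The sum is over the injections $\phi:V(H)\to[n]$ with $\phi(V(K))=Q$. We claim that
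\begin{equation}\label{eq:Y}
\E|Y_Q(H)|=O(n^{j-1}p).
\end{equation}
If $(i,j)=(1,2)$, then $Y_Q(H)$ is a constant multiple of $\sum_{|e\cap Q|=r-2}\xi_e$. By (E2), its expected absolute value is $O(1+p|W|^r)=O(1)$. This suffices because $np=\Omega(1)$. Otherwise, split the sum according to whether all $j$ further vertices are mapped outside $W$. The terms where they are involve only the slices of $Q$, and there are at most $n^{j-1+o(1)}$ other terms. Each edge set occurs $O(1)$ times, so Lemma~\ref{lem:transfer} gives $\E[Y_Q(H)^2]=O(n^jp^i)$. As $i\ge2$ or $j\ge3$, this is $O(n^{2j-2}p^2)$, proving~\eqref{eq:Y}.

\property{D}{$|S(H,G_1)|\le C\nu(H)^{1/2}$ for all $H\in\cF_k$, and $X(H,G_1\cup P)\le C\nu(H)$ for all $H\in\cF_\ell$. In the exceptional case, also $\sum_Q|Y_Q(H)|\le Can^{j-1}p$ for all $H$ as in~\eqref{eq:Y}.}

If the constant $C$ is large enough, Property D has probability at least $1-c/2$, by Markov's inequality. For the first and third bounds, use~\eqref{eq:couple} and~\eqref{eq:Y}. For the second, note that $X(J,P)=O(\nu(J))$ for all $J\in\cF_\ell$. Indeed, $X(J,P)$ is at most $n^{o(1)}$ for $J\in\cA$, equals $\rnd{\mu(J)}$ for $J\in\cM$, and is zero otherwise. Classifying the copies of $H$ by their edges in $P$ now gives
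\[
\E[X(H,G_1\cup P)]=O\Big(\nu(H)+\sum_{\emptyset\ne J\subseteq E(H)}X(J,P)\,\frac{\nu(H)}{\nu(J)}\Big)=O(\nu(H)).
\]

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Properties A--D hold together with probability at least $c/2-o(1)$. Fix such an outcome $G_1$, and let $G$ be given by Proposition~\ref{prop:exact}. We check the hypothesis of Lemma~\ref{lem:reduce} for each connected $H\in\cF_k$.

\emph{Case 1: $v(H)\ge2r$.} Then $k\ge2r$, and connectivity forces $e(H)\ge3$. So $\nu(H)^{1/2}\le p^{3/2}n^{v(H)-r}$. If $H$ is abundant, Properties B and D and~\eqref{eq:bsize} give $S(H,G)=O(\nu(H)^{1/2})$. Otherwise they give $S(H,G)=O(n^{3k\gamma}\nu(H)^{1/2})$, but then $\alpha\ge\eps$ and so $n^{3k\gamma}p^{1/2}\le1$. In both situations $s(H)=O(pn^{-r})=O(\delta)$.

\emph{Case 2: $H\in\cA$.} Here $s(H)=O(\delta)$ by~\eqref{eq:SF}.

\emph{Case 3: $H\in\cM$.} The $r$-graph $G\subseteq G^+$ contains every seed and no stray. By Property A, its copies of $H$ are exactly the $\rnd{\mu(H)}$ seeds of this type. Hence $t(H)=p^{e(H)}+O(\delta)$.

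\emph{Case 4: $H\in\cF_\ell$ properly contains some $K\in\cM$.} Every copy of $H$ in $G$ contains a seed. Its edges pairwise intersect, so none lies in a gadget. Thus $X(H,G)\le X(H,G_1\cup P)$, and $t(H)=O(p^{e(H)})$ by Property D. We are done if $p^{e(H)}=O(\delta)$. This follows from~\eqref{eq:rare} if $\mu(K)\le1/2$. It also follows if $K$ is not complete, since adding an edge inside $V(K)$ gives an $r$-graph with $\rho<0$ and at most $e(H)$ edges.

So suppose that $K$ is complete and $\mu(K)>1/2$. Then $v(K)<v(H)\le\ell$, and we are in the exceptional case. Write $K+L$ for $K$ together with a new vertex whose link has type $L$. By~\eqref{eq:d} there is an $L$ with $d+1$ edges, and $\rho(K+L)<0$ for this $L$. Hence
\begin{equation}\label{eq:deltaexc}
p^{e(K)+d+1}=O(\delta),
\end{equation}
and we may assume that $e(H)\le e(K)+d$.

If $1\le e(L)\le d$, then $K+L$ contains only one copy of $K$, again by~\eqref{eq:d}. So $\mu(K+L)=\mu(K)(n-w)\lambda_L$. An $r$-set that meets a seed without lying inside it belongs to no block, and thus has the same status in $G$ as in $G_1$. By (E1), \eqref{eq:links} and Property A, we have $X(K+L,G)=\rnd{a(n-w)\lambda_L}$. Consequently
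\begin{equation}\label{eq:KL}
|X(K+L,G)-\mu(K+L)|\le\|\mu(K+L)\|+2\|\mu(K)\|\,(n-w)\lambda_L=O(\delta n^{w+1}).
\end{equation}

For $R\subseteq E(H)\setminus E(K)$ and a uniformly random injection $\phi:V(H)\to[n]$, let
\[
\tau(R):=\E\Big[\xi_{\phi(R)}\prod_{f\in E(K)}I_G(\phi(f))\Big].
\]
Then $t(H)=\sum_Rp^{e(H)-e(K)-|R|}\tau(R)$, and $\tau(\emptyset)=p^{e(K)}+O(\delta)$ by Case 3. It remains to show that $\tau(R)=O(\delta)$ for $R\ne\emptyset$. Let $R$ cover $j$ vertices outside $K$. If $j=1$, then Case 3 and~\eqref{eq:KL} give
\[
\tau(R)=\sum_{R'\subseteq R}(-p)^{|R\setminus R'|}\,t(K\cup R')
=\sum_{R'\subseteq R}(-p)^{|R\setminus R'|}\,p^{e(K)+|R'|}+O(\delta)=O(\delta).
\]
If $j\ge2$, then $\tau(R)=\sum_QY_Q(K\cup R)/(n)_{w+j}$, because each edge of $R$ meets $K$ without lying inside it. By Property D, the bound $a=O(n^wp^{e(K)})$, \eqref{eq:d} and~\eqref{eq:deltaexc},
\[
\tau(R)=O\big(p^{e(K)+1}/n\big)=O\big(p^{e(K)+d+1}\big)=O(\delta).
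\]

The four cases cover all connected $H\in\cF_k$. Lemma~\ref{lem:reduce} gives $u_k(G,p)=O(\delta n^k)$, as required.
\end{proof}

\section{The density threshold and proportional hypergraphs}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:range}]
We have $D(n,p)\le D_{2r-1}(n,p)\le\max\{D(n,p),1/n\}$, so the first assertion follows from Theorem~\ref{thm:main}(b).

For the second, put $m_0:=\lceil p_0\binom nr\rceil\to\infty$, and consider $p=m/\binom nr$ for integers $m\in[m_0,2m_0]$. Then $D(n,p)=0$. Let $F$ consist of two edges on $r+1$ vertices. We have $\mu(F)=\lambda m^2$, where $\lambda=\Theta(n^{1-r})$ does not depend on $m$, and $\lambda m=\Theta(pn)=o(1)$.

If $\lambda m_0^2\le1/2$, take $m=m_0$, so that $\|\mu(F)\|=\Theta(m_0pn)$. Otherwise $\mu(F)$ increases by more than $1$, in steps of size $o(1)$, as $m$ runs from $m_0$ to $2m_0$. So some $m$ gives $\|\mu(F)\|\ge1/4$. In both cases $\|\mu(F)\|/(pn)\to\infty$, and Theorem~\ref{thm:main}(b) shows that $u_k(n,p)/(pn^{k-r})\to\infty$.
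\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:prop}]
The equivalence is immediate from Theorem~\ref{thm:main}(a). If $p$ has denominator $b$, then every $\mu(F)$ with $F\in\cF_k$ is an integer whenever $k!\,b^{\binom kr}$ divides $n$.
\end{proof}

\section{Concluding remarks and open questions}\label{sec:end}

Property C and Proposition~\ref{prop:exact} use only two facts about the targets: the $x_F$ are integers, and $S_F=O(\nu(F)^{1/2})$. Hence every vector of counts $(x_F)_{F\in\cA}$ with these two properties is attained by some $r$-graph on $[n]$. For graphs with $p$ bounded away from $0$ and $1$, a corresponding statement holds for connected subgraphs of any fixed order~\cite{SSZ}. Does it hold for all abundant connected $r$-graphs at every density? Our proof does not give this, since the effects of different gadgets stop being additive once a subgraph has two disjoint edges.

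The $r$-graph that we construct depends on $k$. In the range of $p$ treated in~\cite{Yu}, a single $r$-graph attains the upper bound in~\eqref{eq:old} for all orders at once. We do not know whether the same is possible for the bounds in Theorem~\ref{thm:main}.

Finally, Theorem~\ref{thm:main} determines $u_k(n,p)$ only up to constant factors, and the subsequence argument gives no explicit value of $n_0(r,k)$. Finding an asymptotic formula for general $k\ge2r$, even for fixed $p$, is a natural next problem.

\end{document}
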